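\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hc}{\hat c}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

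\begin{document}

\title[Fermat quotients via linear deformations]
{The LG/CY correspondence and modularity for Fermat quotients via linear deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The higher genus Gromov--Witten (GW) invariants of a Calabi--Yau variety are hard
to compute, but physics predicts that their generating functions have a rigid
global structure. We consider two such predictions for the following orbifolds. Let
\[
W=x_1^{d_1}+\dots+x_n^{d_n},\qquad \frac1{d_1}+\dots+\frac1{d_n}=1,
\]
let $G_W=\prod_i\boldsymbol\mu_{d_i}$ be its group of diagonal symmetries, and let
$J=(e^{2\pi\sqrt{-1}/d_i})_i\in G_W$. The equation $W=0$ defines a Calabi--Yau
hypersurface $X_W$ in a weighted projective space. Put
\[
Y=[X_W/\widetilde G_W],\qquad \widetilde G_W=G_W/\langle J\rangle .
\]
We assume $n\ge3$, since for $n=2$ both theories below are the theory of a point.

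The first prediction comes from Bershadsky--Cecotti--Ooguri--Vafa \cite{BCOV}.
Call a real-analytic section of a power of the vacuum line bundle on the B-model
moduli space a \emph{modular form}.

\medskip
\noindent{\bf Modularity Conjecture.}
\emph{The GW generating functions of $Y$ are quasi-modular. That is, each is the
constant term of a modular form which is a polynomial in certain non-holomorphic
generators, with holomorphic coefficients.}
\medskip

The second, due to Witten and Ruan (see \cite{W,CR}), involves the
Fan--Jarvis--Ruan--Witten (FJRW) theory \cite{FJR}.

\medskip
\noindent{\bf Landau--Ginzburg/Calabi--Yau (LG/CY) Conjecture.}
\emph{After analytic continuation, the all-genus GW potential of $Y$ is obtained
from the FJRW potential of $(W,G_W)$ by quantizing a symplectic transformation
determined in genus zero.}
\medskip

The purpose of this article is to give a short proof of the main theorem of
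\cite{IMRS}.

\begin{theorem}[Iritani--Milanov--Ruan--Shen]\label{thm:intro}
For every Fermat polynomial $W$ as above,
\begin{itemize}
\item[(1)] the LG/CY conjecture is true for $(W,G_W)$;
\item[(2)] the modularity conjecture is true for $Y$.
\end{itemize}
\end{theorem}

As in \cite{IMRS}, the generating functions are total ancestor potentials, the
moduli space consists of all marginal deformations of $W$, and the modular
completion is defined by complex conjugation. Theorem~\ref{thm:main} is the precise
statement. We prove it for cohomology classes on $\Mbar_{g,k}$, before integration.

Elliptic orbifold curves were first treated by Krawitz--Shen \cite{KS} and
Milanov--Ruan \cite{MR}, following the global mirror symmetry program of
Chiodo--Ruan \cite{CR}. He--Li--Shen--Webb \cite{HLSW} proved mirror symmetry at
the Landau--Ginzburg point for invertible polynomials. The proof of
Theorem~\ref{thm:intro} in \cite{IMRS} builds the B-model from primitive forms on
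miniversal unfoldings and from Milanov's analyticity theorem \cite{Mi}. It then
matches pairings by a residue computation, reconstructs big quantum cohomology,
and obtains the FJRW $I$-function by localization on graph spaces. A recent preprint
of Chang--Chao--Fan \cite{CCF} treats the quintic by localization of mixed-spin-P
fields, and states an extension that includes part (1) when all $d_i\ge3$. It also
concerns smaller groups than $G_W$, which our method does not reach.

We keep the plan of \cite{CR,IMRS}, which is to compare both A-models with one
global B-model, but we use none of the five steps just listed. We work only with the
linear deformations $f+\sum t_ix_i$ of a marginal polynomial $f$; these already
appear on the GW side of \cite{IMRS}. The proof rests on two observations.

\begin{itemize}
\item[(i)] The twisted de Rham cohomology of this family is the polynomial ring in
$x$ and $z$. As a $\mathcal D$-module it has one generator, and its relations have
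degree less than $\deg z$, so they can be checked at $z=0$. Hence an isomorphism of
\emph{rings} automatically matches the connections and the pairings. By Teleman's
theorem it then matches all genera. On the FJRW side the ring isomorphism comes from
a single four-point $r$-spin invariant.
\item[(ii)] Givental's formula for the B-model is a rational function of $(f,t)$
with poles along the discriminant. The A-model is polynomial in $t$, so the polar
divisor is a union of fibers $\{f\}\times\C^n$. The discriminant contains no such
fiber. Hence there are no poles.
\end{itemize}

The idea of using an A-model to cross the non-semisimple locus is due to
\cite{KS,MR} in dimension one. Applying Teleman's theorem to a polynomial shift is
the method of \cite{PPZ}; for its use at a formal generic point see \cite{Te,CI}.
Besides the foundations of GW and FJRW theory, we quote three theorems, each of which
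is also an input in \cite{IMRS}: Teleman's classification \cite{Te}, the genus zero
toric mirror theorem \cite{CCIT}, and Steenbrink's description of the Hodge
filtration \cite{St}.

Sections 2 and 3 set up the B-model in genus zero and its opposite subspaces.
Section 4 is the core of the article and proves (i) and (ii). Sections 5 and 6
supply the two ring isomorphisms, and the main theorem is deduced at the end of
Section 6. The appendix is a complement on the endpoint of the continuation.

\section{The global B-model at genus zero}

\subsection{A family of polynomials}
Put $c_i=1/d_i$, $\hc=n-2$, $D=\operatorname{lcm}(d_1,\dots,d_n)$ and
\[
\deg x_i=c_i,\qquad \deg t_i=1-c_i,\qquad \deg z=1 .
\]
Let $\cM$ be the space of polynomials in $x$ which are homogeneous of degree one and
have an isolated critical point. It is the complement of a resultant hypersurface in
a vector space. It contains $W$, and it contains
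\[
f_Q=W-Q^{-1}x_1\cdots x_n\qquad\text{if } Q^D\ne0,\ \textstyle\prod_i d_i^{-D/d_i}.
\]
Let $A=\C[\cM]$, let $f\in A[x]$ be the universal polynomial, and put
$F=f+\sum_it_ix_i$. We write $f_i=\partial f/\partial x_i$ and
$\partial_i=\partial/\partial t_i$. Throughout, $\cO$ is an $A$-algebra placed in
degree zero.

\subsection{The twisted de Rham cohomology}
The twisted de Rham cohomology of $F$ is the quotient of $\cO[x,t,z]\,dx$ by the
images of the operators $z\partial_{x_i}-f_i-t_i$. These relations eliminate $t$.
Dropping $dx$ from the notation, we are left with
\[
B=\cO[x,z],\qquad t_i\ \text{acting as}\ z\partial_{x_i}-f_i .
\]
The Gauss--Manin connection, multiplied by $-z$, is given by $x_i$ in the direction
$\partial_i$, and by
\[
X_\delta=-z\delta+\delta f
\]
in the direction of a derivation $\delta$ of $\cO$. The operator $X_\delta$ commutes
with all $x_i$ and $t_i$, and
\begin{equation}\label{eq:weyl}
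[x_i,x_j]=[t_i,t_j]=0,\qquad [t_i,x_j]=z\delta_{ij}.
\end{equation}
The quotient $B_0=B/(t)B$ is the Brieskorn lattice of $f$, and
$V=B/(t,z)B=\cO[x]/(f_1,\dots,f_n)$ is its Jacobi ring. The degree zero part
$\cL=\cO\cdot1$ of $B_0$ is the \emph{vacuum line bundle}.

\begin{lemma}\label{lem:free}
The $\cO$-module $V$ is projective, and any graded section $V\to B$ induces an
isomorphism $V[t,z]\cong B$.
\end{lemma}

\begin{proof}
At each point of $\cM$ the $f_i$ form a regular sequence, so $V$ has the constant
Hilbert series $\prod_i(1-y^{1-c_i})/(1-y^{c_i})$. Thus $V$ is projective over $A$,
and hence after base change. The map $V[t,z]\to B$ is onto by the graded Nakayama
lemma, and in each degree both sides are projective of the same rank.
\end{proof}

By a \emph{module} we mean a graded $\cO[z]$-module with $\cO[z]$-linear operators
$x_i,t_i$ of degrees $c_i,1-c_i$ satisfying \eqref{eq:weyl}. The next lemma will
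produce both the higher residue pairing and the mirror isomorphisms.

\begin{lemma}\label{lem:lift}
Let $N$ be a module concentrated in degrees $\ge0$, and let $v\in N$ have degree
zero. If $(t_i+f_i(x))v\in zN$ for all $i$, then $(t_i+f_i(x))v=0$, and
$b\mapsto b(x,z)v$ is a homomorphism of modules $B\to N$.
\end{lemma}

\begin{proof}
The element $(t_i+f_i)v$ has degree $1-c_i<1$, whereas $zN$ lies in degrees $\ge1$.
So it vanishes, and \eqref{eq:weyl} gives $t_i\,bv=(z\partial_{x_i}b-f_ib)v$.
\end{proof}

\subsection{The higher residue pairing}
The ring $B/zB=\cO[x]$, in which $t_i=-f_i$, is the ring of functions on the critical
locus of $F$. Recall the Grothendieck residue \cite[Ch.~5]{GH}
\begin{equation}\label{eq:res}
\Res\colon\cO[x]\to\cO[t],\qquad
\Res(b)=\frac1{(2\pi\sqrt{-1})^n}\oint\frac{b\,dx}{\prod_i(f_i+t_i)} .
\end{equation}
It is $\cO[t]$-linear of degree $-\hc$, and $\Res(ab)$ induces a perfect pairing on
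$V$. In particular $V$ lies in degrees between $0$ and $\hc$.

Call an $\cO[t]$-bilinear map $K\colon B\times B\to\cO[t,z]$ of degree $-\hc$ a
\emph{flat pairing} if
\[
K(a,zb)=-K(za,b)=zK(a,b),\qquad K(x_ia,b)-K(a,x_ib)=z\partial_iK(a,b).
\]
We now construct K.~Saito's higher residue pairing \cite{Sa} directly.

\begin{proposition}\label{prop:K}
There is a unique flat pairing with $K(a,b)\equiv\Res(ab)\bmod z$, and every flat
pairing is an $\cO$-multiple of it. It satisfies $K(b,a)=K(a,b)|_{z\to-z}$ and
\begin{equation}\label{eq:flatK}
K(X_\delta a,b)-K(a,X_\delta b)=z\,\delta K(a,b).
\end{equation}
\end{proposition}

\begin{proof}
Grade $N=\Hom_{\cO[t,z]}(B,\cO[t,z])$ so that maps of degree $-\hc$ have degree zero.
It becomes a module if $z$ acts as $-z$ and
$(x_i\ell)(b)=\ell(x_ib)+z\partial_i\ell(b)$. Flat pairings correspond to graded
homomorphisms $B\to N$ by $a\mapsto K(a,\cdot)$, and such a homomorphism is
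determined by the image of $1$. By Lemma~\ref{lem:free}, $N$ lies in degrees $\ge0$,
and its degree zero part is freely generated by an element $\lambda$ that reduces to
$\Res$ modulo $z$. Lemma~\ref{lem:lift} applies to $\lambda$ and proves the first
sentence. The symmetry follows from uniqueness.

It suffices to prove \eqref{eq:flatK} for $\cO=A$. The difference of the two sides is
divisible by $z$, and the quotient is a flat pairing because $X_\delta$ commutes with
$x_i$ and $t_i$. So the difference is $zhK$ with $h\in A$. Take $a=1$, $b\in A[x]$
and put $u=\delta f$. Since
\[
K(u,b)=(u(x)\lambda)(b)\equiv\lambda(ub)+z\sum_i\partial_i\lambda(b\,\partial_{x_i}u)
\mod z^2,
\]
we get
\[
h\Res(b)=\sum_i\partial_i\Res(b\,\partial_{x_i}u)+\Res(\delta b)-\delta\Res(b).
\]
The right side is zero, by differentiating \eqref{eq:res} under the integral sign.
\end{proof}

\section{Opposite subspaces}

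\subsection{Frames}
Let $H$ be a graded projective $\cO$-module with a perfect symmetric pairing of
degree $-\hc$. We extend the pairing to $H[t,z]$ so that it is linear in $t$ and
$(a,zb)=-(za,b)=z(a,b)$. A \emph{frame} of $B$ is a graded $\cO[t,z]$-linear isometry
$\phi\colon B\xrightarrow{\sim}H[t,z]$. Frames $\phi\colon B_0\xrightarrow{\sim}H[z]$
are defined in the same way. Up to isometries of $H$, a frame of $B_0$ amounts to the
homogeneous opposite subspace $\phi^{-1}(z^{-1}H[z^{-1}])\subset B_0[z^{-1}]$.

\begin{lemma}\label{lem:alg}
There is a frame $\phi_\alg\colon B\to V[t,z]$ over $A$.
\end{lemma}

\begin{proof}
Identify $B$ with $V[t,z]$ by Lemma~\ref{lem:free} and write $K(a,b)=(a,(1+T)b)$.
The operator $T$ is self-adjoint. It has degree zero and vanishes at $t=z=0$, so it is
nilpotent. Take $\phi_\alg=(1+T)^{1/2}$.
\end{proof}

\subsection{Flat opposite subspaces}\label{sec:cal}
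Let $H$ now be a complex vector space. A \emph{calibration} is a graded isometry
\[
\Pi\colon B_0[z^{-1}]\xrightarrow{\sim}H\otimes\cO[z,z^{-1}]
\qquad\text{such that}\qquad \Pi X_\delta=-z\delta\circ\Pi .
\]
In homogeneous bases each entry of $\Pi$ is a function of $f$ times a fixed power of
$z$. The equation is therefore a finite integrable linear system without
singularities on $\cM$. So the value of $\Pi$ at one point extends uniquely to a
holomorphic solution on the universal cover $\tM$, and a formal solution is the Taylor
series of this extension. By \eqref{eq:flatK} the extension is again an isometry.

\begin{lemma}\label{lem:LU}
For each $\theta$ consider the minor of $\Pi$ formed by the rows and columns of degree
$\le\theta$. Outside the locus $Z$ where one of these minors vanishes, there is a
unique factorization $\Pi=L\phi$ with $\phi$ a frame and
$L\in1+z^{-1}\End(H)[z^{-1}]$. The entries of $L$ and $\phi$ are polynomials in those
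of $\Pi$ and in the inverses of the minors.
\end{lemma}

\begin{proof}
Order the bases by degree and put $z=1$. A factorization in which $\phi$ is a graded
isomorphism onto $H[z]$ is then a block LU decomposition, for which the assertions are
standard. For $a,b\in H$, the element $K(\phi^{-1}a,\phi^{-1}b)=(La,Lb)$ is polynomial
in $z$ and equals $(a,b)+O(z^{-1})$. Hence $\phi$ is an isometry.
\end{proof}

\subsection{The complex conjugate opposite subspace}
This opposite subspace is the one used in $tt^*$-geometry \cite{He} and in
\cite{IMRS}. For $f\in\cM$ put $E=B_0/(z-1)B_0$. The degree $\alpha$ part of $B_0$
maps isomorphically onto a subspace $E_{\le\alpha}\subset E$, and
$E_{\le\alpha}/E_{\le\alpha-1}=V_\alpha$. For homogeneous $b\in\C[x]$ and a cycle
$\gamma$ in $f^{-1}(1)$,
\[
\int_{\operatorname{cone}(\gamma)}e^{-f}b\,dx=\Gamma(\deg b+1)\int_\gamma\frac{b\,dx}{df}.
\]
These integrals define a flat map $E\to H^{n-1}(f^{-1}(1),\C)$.

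Steenbrink's theorem \cite{St} says the following. As $b$ runs over a homogeneous
basis of $V$, the classes $b\,dx/df$ form a basis of $H^{n-1}(f^{-1}(1),\C)$ consisting
of monodromy eigenvectors. Those with $\deg b\in\Z$, resp.\ $\deg b\notin\Z$, span a
pure Hodge structure of weight $n$, resp.\ $n-1$, in which $F^p$ is spanned by the
classes with $\deg b+1\le n-p$. Thus $E$ has a flat complex conjugation, and in our
indexing the Hodge decomposition reads
\[
E_{\le\alpha}=E_{\le\alpha-1}\oplus E_\alpha,\qquad
E_\alpha=E_{\le\alpha}\cap\overline{E_{\le\hc-\alpha}} .
\]
Lifting $V_\alpha$ to $E_\alpha$ gives a graded section $V\to B_0$. Let
$\phi_\cc\colon B_0\to V[z]$ be the resulting isomorphism. It is real-analytic and
single-valued on $\cM$.

\begin{proposition}\label{prop:cc}
The map $\phi_\cc$ is a frame, and $\bar\partial\phi_\cc=-z\overline C\phi_\cc$, where
$\overline C\colon E_\alpha\to E_{\alpha-1}$ is the conjugate of the Kodaira--Spencer
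map.
\end{proposition}

\begin{proof}
The formula $S(a,b)=e^{\pi\sqrt{-1}\deg a}K(a,b)|_{z=1}$ defines a bilinear form on
$E$, which is flat by \eqref{eq:flatK}. We claim that
\begin{equation}\label{eq:real}
S(\bar a,\bar b)=(-1)^n\,\overline{S(a,b)} .
\end{equation}
By flatness it is enough to check this at $f=W$. There $E$ has the basis $x^e$ with
$0\le e_i\le d_i-2$. Put $e^*_i=d_i-2-e_i$. By uniqueness, $K$ transforms under $G_W$
as $\Res$ does. Hence $K(x^e,x^{e'})=0$ on $B_0$ unless $e'=e^*$, in which case it has
degree zero and equals the residue $\prod c_i$. The products of the cycles
$\zeta\R_+-\R_+$, where $\zeta^{d_i}=1$, span the dual of $E$, and
\[
\int_{\zeta\R_+-\R_+}\exp(-x^{d_i})\,x^{e_i}\,dx
=c_i\,(\zeta^{e_i+1}-1)\,\Gamma\bigl(c_i(e_i+1)\bigr).
\]
It follows that $\overline{x^e}=r_ex^{e^*}$ with $r_er_{e^*}=1$. Since
$\deg x^{e^*}=\hc-\deg x^e$, this gives \eqref{eq:real}.

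For degree reasons $S(E_{\le\alpha},E_{\le\beta})=0$ when $\alpha+\beta<\hc$. By
\eqref{eq:real} we also have $S(E_\alpha,E_\beta)=0$ when $\alpha+\beta>\hc$. So $K$ is
independent of $z$ on the image of the section, which means that $\phi_\cc$ is an
isometry. Finally, let $a\in E_\alpha$ lift a holomorphic section of $V_\alpha$. By
Griffiths transversality, $\bar\partial a$ lies in
$E_{\le\alpha-1}\cap\overline{E_{\le\hc-\alpha+1}}=E_{\alpha-1}$. Hence
$\bar\partial a=\overline Ca$, which is the second assertion.
\end{proof}

\section{Quantization and the B-model in all genera}

\subsection{Givental's group action}
All cohomological field theories (CohFTs) have a unit $\one$; we follow the
conventions of \cite{PPZ}. The total ancestor potential of a CohFT $\Omega$ on $H$ is
\[
\cA(\hbar;\mathbf q)=\exp\sum_{2g-2+k>0}\frac{\hbar^{g-1}}{k!}
\int_{\Mbar_{g,k}}\Omega_{g,k}(\mathbf y(\psi_1),\dots,\mathbf y(\psi_k)),
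\qquad \mathbf y(z)=\mathbf q(z)+z\one .
\]
The isometries $R=1+R_1z+\cdots$ of $H[\![z]\!]$ act on CohFTs on the left by a sum over
stable graphs \cite[\S2]{PPZ}. The class $(R.\Omega)_{g,k}$ is a polynomial in the
entries of the $R_j$, with coefficients built from $\Omega$ and with constant term
$\Omega_{g,k}$. An isometry $G\colon H[z]\to H'[z]$ can be written as $G=RG(0)$, and we
put $G.\Omega=R.(G(0)_*\Omega)$. If $G\one$ is independent of $z$, the potential of
$G.\Omega$ is $\widehat G\cA$, where $\widehat G$ is Givental's quantization \cite{G1}.

\begin{theorem}[{Teleman \cite[Theorem 1]{Te}; see also \cite{PPZ}}]\label{thm:Te}
Let $\Omega$ be a CohFT over $\C$ on a graded space $H$, with unit of degree $0$ and
pairing of degree $-\hc$. Suppose that $\mathcal E\in H$ satisfies
\begin{equation}\label{eq:hom}
\operatorname{Deg}\Omega_{g,k}(a_1,\dots,a_k)+\pi_*\Omega_{g,k+1}(a_1,\dots,a_k,\mathcal E)
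=\Bigl((g-1)\hc+\sum_j\deg a_j\Bigr)\Omega_{g,k}(a_1,\dots,a_k),
\end{equation}
where $\operatorname{Deg}$ acts on $H^{2j}(\Mbar_{g,k})$ by $j$ and $\pi$ forgets the
last point. Suppose also that $\xi=\mathcal E\bullet$ has distinct eigenvalues, and put
$\mu=\deg-\hc/2$. Then $\Omega=R.\Omega^{\rm top}$, where $\Omega^{\rm top}$ is the
topological field theory of the Frobenius algebra $(H,\bullet)$, and $R=1+O(z)$ is the
solution of
\[
(z^2\partial_z+\xi+z\mu)\circ R=R\circ(z^2\partial_z+\xi).
\]
\end{theorem}

In a homogeneous basis, the hypotheses and the conclusion are algebraic conditions
over $\mathbb Q$. So the theorem holds over any field of characteristic zero and of
cardinality at most the continuum, because such a field embeds in $\C$.

\subsection{The B-model away from the discriminant}\label{sec:B}
Let $\Delta\in A[t]$ be the discriminant of the characteristic polynomial of
multiplication by $F$ on $B/zB$.

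\begin{lemma}\label{lem:disc}
For every $f\in\cM$, the polynomial $\Delta(f,\cdot)$ is not zero.
\end{lemma}

\begin{proof}
The map $x\mapsto t=-(f_i(x))_i$ is finite, hence generically \'etale. So near a generic
$t$ the critical points $x^{(j)}(t)$ of $F$ are simple and distinct. The gradient in
$t$ of the critical value $F(x^{(j)}(t),t)$ is $x^{(j)}(t)$. Therefore no two critical
values agree identically.
\end{proof}

The connection in the $z$-direction is determined by the grading. Put
\[
\Theta=z(\deg-\hc/2)+\sum_i(1-c_i)t_ix_i\colon B\to B .
\]
By \eqref{eq:weyl}, $\Theta$ is $\cO[t]$-linear and $[\Theta,z]=z^2$. By Euler's
identity, $\Theta$ is multiplication by $F$ modulo $z$. The definition of a flat pairing
gives $K(a,\Theta b)-K(\Theta a,b)=z^2\partial_zK(a,b)$. Hence in any frame $\phi$ of $B$,
\[
\phi\Theta\phi^{-1}=z^2\partial_z+\xi+z\mu_1+z^2\mu_2+\cdots,
\]
where $\xi$ is self-adjoint with discriminant $\Delta$ and $\mu_1$ is skew-adjoint.

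Over $\cO[t,\Delta^{-1}]$ there is a unique $R_\phi=1+R_1z+\cdots$ with
$\phi\Theta\phi^{-1}\circ R_\phi=R_\phi\circ(z^2\partial_z+\xi)$. We recall the standard
argument. The equation reads
\[
[R_{m+1},\xi]=(m+\mu_1)R_m+\mu_2R_{m-1}+\dots+\mu_{m+1}.
\]
Diagonalize $\xi$ on an \'etale cover; then $\mu_1$ has zero diagonal. The diagonal part
of the equation holds for $m=0$ and determines the diagonal of $R_m$ for $m\ge1$. The
off-diagonal part determines the rest of $R_{m+1}$. By uniqueness $R_\phi$ descends from
the cover. It is an isometry, because $R_\phi^*(-z)^{-1}$ solves the same equation.

Let $\omega=\rho^{-1}$ be a generator of $\cL$, where $\rho\in\cO^\times$. Let
$T^\omega$ be the topological field theory on $B/zB$ with pairing $\Res(ab)$,
three-point function $\rho\Res(abc)$ and unit $\omega$. We define the B-model by
Givental's formula
\[
\Lambda^{\phi,\omega}=R_\phi.\bigl((\phi|_{z=0})_*T^\omega\bigr).
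\]
It has coefficients in $\cO[t,\Delta^{-1}]$ and commutes with base change. For a change
of frame $G$ and for $c\in\cO^\times$ we have
\begin{equation}\label{eq:law}
\Lambda^{G\phi,\omega}=G.\Lambda^{\phi,\omega},\qquad
\Lambda^{\phi,c\omega}_{g,k}=c^{2-2g-k}\Lambda^{\phi,\omega}_{g,k}.
\end{equation}
The first law holds because $R_{G\phi}=GR_\phi G(0)^{-1}$ by uniqueness. The second
holds for $T^\omega$, and the graph sum commutes with this rescaling.

\subsection{A criterion for mirror symmetry}\label{sec:crit}
We treat the two A-models together.
\begin{itemize}
\item In the GW case, $\Omega$ is the GW theory of $Y$, with Novikov variable $Q$ dual
to the hyperplane class $p$ (see Section~\ref{sec:Y}). We put $f_0=f_Q$ and let $\cO_0$
be the field of Puiseux series in $Q$.
\item In the FJRW case, $\Omega$ is the FJRW theory of $(W,G_W)$. We put $f_0=W$ and
$\cO_0=\C$, and we omit $Q$ and $p$ from all formulas.
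\end{itemize}
In both cases the state space $H$ lies in degrees $\ge0$, its degree zero part is
$\C\one$, and $\Omega_{g,k}(a_1,\dots,a_k)$ has complex degree $(g-1)\hc+\sum\deg a_j$.

Given monomials $u_a(x)$ of degree one, put $f=f_0+\sum s_au_a$. This makes
$\cO=\cO_0[\![s]\!]$ an $A$-algebra. Let $\tau\in H[\![Q,s]\!][t]$ be homogeneous of
degree one and vanish at $Q=s=t=0$. The shifted CohFT is
\[
\Omega^\tau_{g,k}(a_1,\dots,a_k)
=\sum_{m\ge0}\frac1{m!}\pi_*\Omega_{g,k+m}(a_1,\dots,a_k,\tau,\dots,\tau).
\]
Its potential is the total ancestor potential at $\tau$. Each class is homogeneous in
$H^*(\Mbar_{g,k})$ and $t$ jointly. Therefore \emph{$\Omega^\tau$ is polynomial in $t$},
and it satisfies \eqref{eq:hom} with $\mathcal E=\sum(1-c_i)t_i\partial_i\tau$.

Write $\bullet$ for the product defined by $\Omega^\tau$. The Dubrovin connection is
given by the operators
\[
X_\delta=-z\delta+(\delta\tau)\bullet\quad\text{on }H\otimes\cO[t,z],\qquad
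\delta=\partial_i,\ \partial_{s_a},\ Q\partial_Q,
\]
where in the last case $\delta\tau$ stands for $p+Q\partial_Q\tau$. We write
$X_i=X_{\partial_i}$. These operators commute and satisfy \eqref{eq:flatK} for the
pairing of $H$. In particular $X_i$ and $t_i$ make $H\otimes\cO[t,z]$ a module. The genus
zero two-point descendants give the usual fundamental solution $L=1+O(z^{-1})$, inverse
to the $S$-operator of \cite{G1}. It is a graded isometry with
\begin{equation}\label{eq:L}
LX_\delta=-z\delta\circ L,\qquad L\one=\one-(\tau+p\log Q)/z+O(z^{-2}),
\end{equation}
and $Q^{p/z}L$ is a power series in $Q,s,t$ with constant term $1$.

\begin{definition}
We call $\tau$ a \emph{mirror map for $f$} if $\partial_1\tau,\dots,\partial_n\tau$
generate the $\cO[t]$-algebra $(H\otimes\cO[t],\bullet)$ and satisfy in it the relations
\[
t_i+f_i(\partial_1\tau,\dots,\partial_n\tau)=0,\qquad 1\le i\le n .
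\]
\end{definition}

The next lemma is a Hamilton--Jacobi form of the reconstruction flows of \cite{Ir,G2}.

\begin{lemma}\label{lem:flow}
A mirror map for $f_0$ extends to a mirror map for $f_0+\sum s_au_a$.
\end{lemma}

\begin{proof}
We add one monomial $u$, with parameter $s$, at a time. Let $\tau$ be a mirror map for
$f$. Extend it by solving
\[
\partial_s\tau=u(\partial_1\tau,\dots,\partial_n\tau)
\]
order by order in $s$, where the right side uses the product at $\tau$. The solution has
degree one, and the $\partial_i\tau$ still generate by Nakayama's lemma.

The operator $P=X_{\partial_s}-u(X)$ commutes with
$P_i=t_i+f_i(X)+s(\partial_{x_i}u)(X)$, by \eqref{eq:weyl}. The element $P\one$ has
degree one and vanishes modulo $z$, so $P\one=zh\one$ with $h\in\cO[\![s]\!]$. Hence
$w=P_i\one$ satisfies $Pw=zhw$. This is a first order linear differential equation in
$s$, and $w|_{s=0}=0$ by Lemma~\ref{lem:lift}. So $w=0$, and reducing modulo $z$ gives
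the relations for $f+su$.
\end{proof}

From now on $u_a$ runs over \emph{all} monomials of degree one, so that $A\to\cO$ is
injective.

\begin{theorem}\label{thm:crit}
Suppose that there is a mirror map for $f_0$, and let $\tau$ be its extension to $f$.
\begin{itemize}
\item[(a)] There is a frame $\phi\colon B\to H\otimes\cO[t,z]$ which takes $x_i$ to
$X_i$ and intertwines the operators $X_\delta$ for $\delta=\partial_{s_a},Q\partial_Q$.
\item[(b)] We have $\Omega^\tau=\Lambda^{\phi,\omega}$, where $\omega=\phi^{-1}(\one)$.
\item[(c)] The CohFT $\Lambda^{\phi_\alg,1}$ has coefficients in $A[t]$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:lift}, $\phi_0(b)=b(X,z)\one$ is a homomorphism of modules. It is
onto modulo $z$, hence onto. Its kernel is stable under $t_i+f_i=z\partial_{x_i}$, so a
nonzero kernel would contain a nonzero element of $\cO[z]$. This is impossible because
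$\phi_0(1)=\one$. Thus $\phi_0$ is an isomorphism.

The pairing of $H$ pulls back to a flat pairing on $B$. By Proposition~\ref{prop:K} it
equals $\kappa K$, and $\kappa$ is a unit because both pairings are perfect. As $\cO_0$
is algebraically closed, there is $\rho\in\cO$ with $\rho^2\kappa=1$. Then
$\phi=\rho\phi_0$ is a frame.

The operator $\phi^{-1}X_\delta\phi-X_\delta$ on $B$ is $\cO[x,z]$-linear, commutes with
every $z\partial_{x_i}$, and has degree one. So it is multiplication by $zh$ with
$h\in\cO$. Both terms satisfy \eqref{eq:flatK}, and subtracting gives $2zhK=0$. Hence
$h=0$.

(b) The map $\phi_0|_{z=0}$ is a ring isomorphism, so $\phi|_{z=0}$ takes $T^\omega$ to
the topological part of $\Omega^\tau$. Since $\phi$ is graded and takes $x_i$ to $X_i$,
\[
\phi\Theta\phi^{-1}=z^2\partial_z+\mathcal E\bullet{}+z\mu .
\]
The discriminant of $\mathcal E\bullet$ is $\Delta\ne0$. Now apply
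Theorem~\ref{thm:Te} over the fraction field of $\cO[t]$.

(c) Let $\Phi=\Psi/\Delta^m$, with $\Psi\in A[t]$, be a coefficient of
$\Lambda^{\phi_\alg,1}$. The change of frame $\phi_\alg\phi^{-1}$ and the CohFT
$\Omega^\tau$ are polynomial in $t$. So $\Phi\in\cO[t]$, by (b) and \eqref{eq:law}.
Divisibility of polynomials is unaffected by extension of the ground field, so
$\Delta^m$ divides $\Psi$ over the fraction field of $A$. Hence $a\Phi\in A[t]$ for some
nonzero $a\in A$.

The ring $A[t]$ is factorial. A prime in the denominator of $\Phi$ would divide both $a$
and $\Delta$. It would thus be a non-unit of $A$, and $\Delta(f,\cdot)$ would vanish at
any zero $f\in\cM$ of it. This contradicts Lemma~\ref{lem:disc}.
\end{proof}

\subsection{The global ancestor potential}\label{sec:global}
The hypothesis of Theorem~\ref{thm:crit} is verified in Propositions~\ref{prop:Y} and
\ref{prop:W} below. By part (c) we may then set $t=0$. For any frame $\phi$ of $B_0$,
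over any $A$-algebra, define
\[
\Lambda^{\phi,\omega}=(\phi\phi_\alg^{-1}).\Lambda^{\phi_\alg,\omega}\big|_{t=0}.
\]
The laws \eqref{eq:law} continue to hold. Moreover $\Lambda^{\phi,\omega}$ is
holomorphic, or real-analytic, wherever $\phi$ and $\omega$ are. In the language of
\cite[\S5.5]{IMRS}, this says that the potentials of the $\Lambda^{\phi,\omega}$ are the
coordinate expressions of one holomorphic \emph{abstract modular form} on $\cM$.

\section{Mirror symmetry for the Fermat orbifold}\label{sec:Y}

\subsection{The \texorpdfstring{$I$}{I}-function}
The orbifold $Y$ is the hypersurface $W=0$ in the toric orbifold
\[
\bigl[(\C^n\setminus0)\big/\{\lambda\in(\C^*)^n:\lambda_1^{d_1}=\dots=\lambda_n^{d_n}\}\bigr].
\]
The coarse space of the latter is $\PP^{n-1}$, and $W$ is a section of the pull-back of
the hyperplane bundle. Let $p$ be the first Chern class of this bundle. The sectors of
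$Y$ are indexed by the $m\in\prod\Z/d_i$ with $j\ge2$ zero entries. The sector $m$ has
coarse space $\PP^{j-2}$, and its age is the sum of the fractional parts of the
$m_i/d_i$. Let $\one_m$ be its unit class, and put $\one_m=0$ if $j<2$. The classes
$p^l\one_m$ span $H=H_{\rm CR}(Y)$.

Let $\epsilon_i\in\Z^n$ be the standard basis and $\epsilon=\sum\epsilon_i$. For
$l\in\Z$ define $\gamma_i(l)$ by
\[
\gamma_i(l)=1\quad(0\le l<d_i),\qquad d_i\gamma_i(l+d_i)=(p-lz)\gamma_i(l).
\]
For $d\ge0$ and $\nu\in\Z^n$ put
\[
I_{d,\nu}(z)=\prod_{j=1}^d(p+jz)\prod_{i=1}^n\gamma_i(\nu_i-d)\,\one_{\nu-d\epsilon},
\qquad
I(z)=\sum_{d\ge0,\ \nu\ge0}Q^{d+p/z}\frac{t^\nu}{\nu!\,z^{|\nu|}}I_{d,\nu}(z).
\]
The series $I$ is homogeneous of degree zero. Hence
\[
Q^{-p/z}I=I_0(Q)\bigl(\one+\tau/z+O(z^{-2})\bigr),
\]
where $I_0=1+O(Q)$, and $\tau\in H[\![Q]\!][t]$ has degree one and vanishes at $Q=t=0$.
Up to a factor $z$, $I$ is the $I$-function of $Y$ extended by the sectors $\epsilon_i$.
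The line bundle defining $Y$ is convex, so the mirror theorem of
Coates--Corti--Iritani--Tseng \cite[Theorem 25]{CCIT} applies. It states that
\begin{equation}\label{eq:CCIT}
I(-z)=I_0\,L\one,
\end{equation}
where $L$ is the fundamental solution at this $\tau$.

\subsection{The mirror map}

\begin{proposition}\label{prop:Y}
The series $\tau$ is a mirror map for $f_Q$.
\end{proposition}

\begin{proof}
The definitions give
\[
I_{d+1,\nu+\epsilon}=(p+(d+1)z)I_{d,\nu},\qquad
d_iI_{d,\nu+d_i\epsilon_i}=(p+(d-\nu_i)z)I_{d,\nu}.
\]
Moreover $I_{0,\nu}=0$ if $\nu\ge0$ has at most one zero entry. Indeed, if exactly $j$ of
the $\nu_i$ are divisible by $d_i$, then $I_{0,\nu}$ is divisible by $p^{j-1}$ and lives
on a sector of dimension $j-2$. We claim that
\begin{align}
\Bigl(t_i+d_i(z\partial_i)^{d_i-1}-Q^{-1}\prod_{j\ne i}z\partial_j\Bigr)I&=0,\label{eq:PF1}\\
\Bigl(zQ\partial_Q-Q^{-1}\prod_jz\partial_j\Bigr)(QI)&=0.\label{eq:PF2}
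\end{align}
The coefficient of $Q^{d+p/z}t^\nu/(\nu!z^{|\nu|})$ in \eqref{eq:PF1} is
$-I_{0,\nu-\epsilon_i+\epsilon}=0$ for $d=-1$. For $d\ge0$ it is
\[
\bigl(\nu_iz+(p+(d-\nu_i+1)z)-(p+(d+1)z)\bigr)I_{d,\nu-\epsilon_i}=0 .
\]
Equation \eqref{eq:PF2} is the first recursion together with $I_{0,\nu+\epsilon}=0$.

By \eqref{eq:L} and \eqref{eq:CCIT}, equation \eqref{eq:PF1} says that
$(t_i+f_i(X))\one=0$ for $f=f_Q$. Modulo $z$ these are the required relations. The same
two formulas give $X^e\one=I_{0,e}(-z)$ at $Q=t=0$. Modulo $z$ this is
$\prod_i(p/d_i)^{\lfloor e_i/d_i\rfloor}\one_e$, and these classes span $H$ as $e$ runs
over $\Z_{\ge0}^n$. So the $\partial_i\tau$ generate, by Nakayama's lemma over
$\C[\![Q]\!][t]$.
\end{proof}

\subsection{Convergence}\label{sec:conv}
Let $\phi$ be the frame of Theorem~\ref{thm:crit}, with $\phi(1)=\rho\one$. By part (a)
and \eqref{eq:L}, $\Pi=L\phi|_{t=0}$ is a formal calibration. At $s=0$ we have
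$L\phi(1)=(\rho/I_0)I(-z)$, and by part (a) this series satisfies the same equation
\eqref{eq:PF2}, with $z\to-z$, as $QI(-z)$. So $\rho|_{s=0}=CQI_0$ with $C\in\C^\times$,
and
\begin{equation}\label{eq:PiY}
\Pi(x^e)|_{s=0}=C\sum_{d\ge0}Q^{d+1-p/z}I_{d,e}(-z).
\end{equation}
This converges for small $Q$, by the ratio test along residue classes of $d$ modulo $D$
and the identity $\sum D/d_i=D$.

By Section~\ref{sec:cal}, \eqref{eq:PiY} extends to a holomorphic calibration $\Pi_Y$ on
$\tM$ whose Taylor series in $s$ at $f_Q$ is $\Pi$. The minors of Lemma~\ref{lem:LU} are
units of $\cO$, because the formal factorization exists. So they do not vanish at $f_Q$
for small $Q\ne0$. By the uniqueness in that lemma, the formal $L$ and $\phi$ at $t=0$
are the expansions of the holomorphic factors of $\Pi_Y=L_Y\phi_Y$.

\section{Mirror symmetry for the Fermat singularity}

\subsection{The mirror map}
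The FJRW theory of $(W,G_W)$ is the tensor product of the theories of
$(x^{d_i},\boldsymbol\mu_{d_i})$, by the axiom on sums of singularities
\cite[\S4]{FJR}. In genus zero the theory of $(x^r,\boldsymbol\mu_r)$ is Witten's
$r$-spin theory \cite{FJR2}. It has a basis $v_0=\one,v_1,\dots,v_{r-2}$ with
$\deg v_a=a/r$, and
\[
\langle v_a,v_b,v_c\rangle_{0,3}=\delta_{a+b+c,\,r-2},\qquad
\langle v_1,v_1,v_{r-2},v_{r-2}\rangle_{0,4}=\sigma/r\quad(r\ge3),
\]
where the sign $\sigma=\pm1$ depends on conventions (see \cite{PPZ}).

\begin{proposition}\label{prop:W}
There is a mirror map for $W$.
\end{proposition}

\begin{proof}
Consider one factor, with $r\ge3$, and shift it by $\tau=\zeta tv_1$, where
$\zeta^r=-\sigma$. Since $\deg t=(r-1)/r$, homogeneity leaves only
\[
v_1\bullet v_a=v_{a+1}\quad(a<r-2),\qquad v_1\bullet v_{r-2}=\frac{\sigma\zeta t}{r}\,\one .
\]
So $\partial_t\tau=\zeta v_1$ generates, and $t+r(\zeta v_1)^{r-1}=0$. For $r=2$ take
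$\tau=-\frac14t^2\one$, so that $t+2\partial_t\tau=0$.

For $W$ take $\tau=\sum_i\one\otimes\dots\otimes\tau_i(t_i)\otimes\dots\otimes\one$. By
the unit axiom and the projection formula, shifting a tensor product of CohFTs by
$\tau_1\otimes\one$ shifts the first factor and leaves the second unchanged. Hence the
algebra at $\tau$ is the tensor product of the algebras just computed.
\end{proof}

Theorem~\ref{thm:crit} now gives a formal calibration $L\phi|_{t=0}$ at the point
$W\in\cM$. By Section~\ref{sec:cal} it is the Taylor series of a holomorphic calibration
$\Pi_W$ on $\tM$. As before, $L$ and $\phi$ are the Taylor series of the factors of
$\Pi_W=L_W\phi_W$, which are holomorphic at $W$.

\subsection{Proof of the main theorem}
For $*=Y,W$, let $\Omega^*$ be the shifted theory $\Omega^\tau|_{t=0}$ of
Theorem~\ref{thm:crit}, let $H_*$ be its state space, and let $\cA^*$ be its total
ancestor potential. The derivatives $\partial_{s_a}\tau$ span the degree one part of
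$H_*$, because the $u_a$ span $V_1$. Thus all marginal parameters of both A-models
occur. Fix any path in $\cM$ from a point $f_Q$ with small $Q$ to $W$, and use it to
place $\Pi_Y$ and $\Pi_W$ on the same cover $\tM$. Let $Z_*\subset\tM$ be the locus of
Lemma~\ref{lem:LU} for $\Pi_*$. It is a proper analytic subset, so its complement is
connected and dense.

\begin{theorem}\label{thm:main}
The series $\Omega^W_{g,k}$ converge near $W$. The series $\Omega^Y_{g,k}$, summed first
in $Q$ and then in $s$, converge near $f_Q$ for small $Q\ne0$. The domains do not depend
on $g,k$. The sums continue meromorphically to $\tM$, and holomorphically outside $Z_W$
and $Z_Y$ respectively. Furthermore:
\begin{itemize}
\item[(1)] \emph{(LG/CY correspondence.)} The symplectic transformation
$U=\Pi_Y\Pi_W^{-1}$ is constant, and $G=L_Y^{-1}UL_W$ maps $H_W[z]$ onto $H_Y[z]$. We have
$G\one=c\one$ for a function $c$, and on $\tM\setminus(Z_Y\cup Z_W)$
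\[
\Omega^Y_{g,k}=c^{2g-2+k}(G.\Omega^W)_{g,k},\qquad
\cA^Y(\hbar;\mathbf q)=(\widehat G\cA^W)(c^2\hbar;c\,\mathbf q).
\]
\item[(2)] \emph{(Modularity.)} The expression
$\Lambda^{\phi_\cc,\omega}_{g,k}\otimes\omega^{2g-2+k}$ is a single-valued real-analytic
section over $\cM$ of
\[
\cL^{2g-2+k}\otimes(V^\vee)^{\otimes k}\otimes H^*(\Mbar_{g,k}).
\]
Trivialize $\cL$ by $\omega_Y=\phi_Y^{-1}(\one)$ and $V$ by $\beta=\phi_Y|_{z=0}$. Then
this section is a polynomial in the entries of $R_1,R_2,\dots$, where
\[
R=\beta\phi_\cc\phi_Y^{-1}=1+R_1z+R_2z^2+\cdots,
\]
with holomorphic coefficients and with constant term $\Omega^Y_{g,k}$. For holomorphic
$\omega$, the potential $\cA^\cc$ of $\Lambda^{\phi_\cc,\omega}$ satisfies the holomorphic
anomaly equation $\bar\partial\cA^\cc=-(z\overline C)^\wedge\cA^\cc$. The same holds with
$W$ in place of $Y$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\omega_*=\phi_*^{-1}(\one)$. By Theorem~\ref{thm:crit}(b), $\Omega^*$ is the
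expansion of $\Lambda^{\phi_*,\omega_*}$. By Section~\ref{sec:global} and
Lemma~\ref{lem:LU}, the latter is meromorphic on $\tM$ and holomorphic outside $Z_*$.
This proves the assertions on convergence and continuation.

(1) The calibrations $\Pi_Y$ and $\Pi_W$ solve the same linear system, so $U$ is a
constant isometry. It is therefore symplectic for the form
$\operatorname{res}_{z=0}(a,b)\,dz$. We have $G=\phi_Y\phi_W^{-1}$. As $\cL$ has rank
one, $\omega_W=c\,\omega_Y$ for some $c$, and so $G\one=c\one$. By \eqref{eq:law},
\[
(G.\Omega^W)_{g,k}=\Lambda^{\phi_Y,c\omega_Y}_{g,k}=c^{2-2g-k}\,\Omega^Y_{g,k}.
\]
Integrating against $\psi$-classes gives the identity of potentials.

(2) The expression does not depend on $\omega$, by the second law in \eqref{eq:law}. It
is single-valued and real-analytic because $\phi_\cc$ is. By the first law,
\[
\beta_*\Lambda^{\phi_\cc,\omega_Y}=R.\Lambda^{\phi_Y,\omega_Y}=R.\Omega^Y,
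\]
and the graph sum on the right is a polynomial of the required form. Finally,
$\cA^\cc$ is obtained by applying $(\phi_\cc\phi_\alg^{-1})^\wedge$ to a holomorphic
potential. Applying $\bar\partial$ and Proposition~\ref{prop:cc} gives the anomaly
equation.
\end{proof}

This proves Theorem~\ref{thm:intro}. The data $U$, $G$ and $c$ are built from genus zero
alone, and the factor $c$ is the usual change of vacuum between the two limits.

\appendix
\section{The continuation at the Gepner point}

Being opposite is an open condition, and a subspace may lose it under parallel transport.
This is why the loci $Z_*$ appear in Theorem~\ref{thm:main}. The following complement is
not used above. It shows that for the standard path the continued GW potential is
holomorphic at $W$ itself, so that part (1) is an identity of Taylor series there. The
proof is the usual Mellin--Barnes argument, as in \cite{CR2}.

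\begin{proposition}
For the path $f_Q$ with $\arg Q=\pi/D$ and $|Q|\to\infty$, the endpoint $W$ does not lie
in $Z_Y$.
\end{proposition}

\begin{proof}
Use the basis $x^e$, $0\le e_i\le d_i-2$, and put $z=-1$ in \eqref{eq:PiY}. The component
of $\Pi_Y(x^e)$ in the sector $m$ vanishes unless $e$ and $m$ lie in the same coset of
$\langle\epsilon\rangle\cong\Z/D$ in $\prod\Z/d_i$. So the matrix is block diagonal.
Label the elements of a coset by $\alpha\in\Z/D$, with
$\alpha(m+\epsilon)=\alpha(m)+1$. Up to an invertible factor depending only on $m$ and
$p$, the component is
\[
\sum_{d\ge0,\ d\equiv\alpha(e)-\alpha(m)}h_e(d+p),\qquad
h_e(w)=\frac{Q^{w+1}\,\Gamma(w+1)}{\prod_i\Gamma(1+(w-e_i)/d_i)} .
\]
Regard $p$ as a small complex number and write $\zeta^w=e^{2\pi\sqrt{-1}w/D}$. For small
$|Q|$, closing the contour to the right shows that this sum equals
\[
-\frac1D\int_{\operatorname{Re}w=-1/2}
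\frac{h_e(w)\,dw}{\zeta^{\,w-p-\alpha(e)+\alpha(m)}-1}.
\]
By Stirling's formula the integral converges whenever $0<\arg Q<2\pi/D$.

We have $\alpha(e)\ne\alpha(m)-1$, since $m$ has a zero entry and $e+\epsilon$ has none.
So moving the contour to $\operatorname{Re}w=-3/2$ crosses only the simple pole $w=-1$,
and the remaining integral is $O(|Q|^{-1/2})$. Up to a further nonzero factor depending
only on $e$, the value at $W$ is therefore
\[
\frac1{\zeta^{\,\alpha(m)-1-p}-\zeta^{\,\alpha(e)}} .
\]
A minor of Lemma~\ref{lem:LU} uses, for each $m$, an initial segment of the Taylor
coefficients in $p$. Its blocks are square, because it does not vanish for small $Q$.
A linear relation among the columns of an $l\times l$ block would give a nonzero rational
function $\sum_ea_e/(y-\zeta^{\alpha(e)})$, with $l$ terms and with $l$ finite zeros
counted with multiplicity. This is impossible, as its numerator has degree less than $l$.
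\end{proof}

\end{document}
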